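\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\aaa}{\mathfrak{a}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\li}{\mathfrak{l}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\HL}{\mathrm{H}_{\mm}}
\newcommand{\HN}{\mathrm{H}_{\nn}}
\newcommand{\tQ}{\widetilde{Q}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Fib}{Fib}
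\DeclareMathOperator{\HS}{HS}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\ob}{ob}

\newtheorem{headthm}{Theorem}
\renewcommand{\theheadthm}{\Alph{headthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Equations for the fiber-full scheme]{Equations for the fiber-full scheme and degenerations with constant cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a condition on the special fiber that forces local cohomology to be constant in every flat family of homogeneous ideals. It strictly extends both the criterion of Cid-Ruiz and Ramkumar and that of Conca and Varbaro, and it comes from a bound on the number of equations of the fiber-full scheme in the Hilbert scheme. We then show that these equations are arbitrary. In particular, deciding whether all Gr\"obner degenerations to a monomial ideal preserve cohomology is at least as hard as deciding whether a projective scheme has a rational point. We also find the complete obstruction to fiber-full liftings, and show that the previously proposed obstructions are incomplete.
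\end{abstract}

\maketitle

\section{Introduction}

The fiber-full scheme of Cid-Ruiz and Ramkumar \cite{CR1,CR2} stratifies the Hilbert scheme by the Hilbert functions of all local cohomology modules. This paper is about the equations of the strata. We start with the problem that these equations govern.

Let $\kk$ be a field, $R=\kk[x_1,\ldots,x_n]$ with its standard grading, and $\mm=(x_1,\ldots,x_n)$. Fix a homogeneous ideal $I_0\subset R$ and write $H^i=\HL^i(R/I_0)$. A \emph{one-parameter family} is a flat family of homogeneous ideals over a discrete valuation ring $B\supset\kk$ with residue field $\kk$. It has \emph{constant cohomology} if, for every $i$, the $i$-th local cohomology modules of the special and the generic fiber have the same Hilbert function. Families over $\kk[t]$, such as Gr\"obner degenerations, are included by localizing at $t=0$.

\begin{question}[{\cite[Questions 1.1 and 1.2]{CR2}}]\label{question}
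For which $I_0$ do all one-parameter families, or all Gr\"obner degenerations, with special fiber $I_0$ have constant cohomology?
\end{question}

Two sufficient conditions are known, and neither implies the other. The first is that $R/I_0$ be \emph{cohomologically full} in the sense of Dao, De Stefani and Ma, which means that all the maps $\HL^i(R/I_0^q)\to H^i$ are surjective \cite[Proposition 2.1]{DDM}. Its sufficiency is due to Koll\'ar and Kov\'acs \cite{KK} and to Conca and Varbaro \cite{CV}, who applied it to squarefree initial ideals. Yu \cite{Yu} proved a version for the top range of indices $i$. The second condition, from the main theorem of \cite{CR2}, is that $[\Hom_R(H^i,H^{i+1})]_0=0$ for all $i$.

We show that only the maps that vanish on a certain submodule matter. Set
$$
L^i=\begin{cases}
\bigcap_{q\ge1}\IM\big(\HL^i(R/I_0^q)\to H^i\big)&\text{if $\operatorname{char}\kk=0$,}\\[3pt]
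\IM\big(\HL^i(R/I_0^{[p]})\to H^i\big)&\text{if $\operatorname{char}\kk=p>0$,}
\end{cases}
\qquad
W^i=\big[\Hom_R(H^i/L^i,\,H^{i+1})\big]_0 .
$$
Only the first Frobenius power is used in characteristic $p$, so $L^i$ always contains the intersection in the first line.

\begin{headthm}[Theorem \ref{thm_constant}]\label{thmA}
If $W^{i-1}=W^i=0$, then the Hilbert function of the $i$-th local cohomology module is constant in every one-parameter family with special fiber $I_0$. In particular, if $W^i=0$ for all $i$, then every such family has constant cohomology.
\end{headthm}

The first known criterion is the case $H^i/L^i=0$. The second results from replacing $L^i$ by $0$ and asking for vanishing at all indices at once.

\begin{example}[Example \ref{ex_new}]
There is a monomial ideal in twelve variables for which both known criteria fail, at the same index $i=4$, while $W^i=0$ for all $i$.
\end{example}

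For Gr\"obner degenerations there is an explicit version that also uses the monomial order $>$. Call a multihomogeneous map of $\ZZ^n$-graded modules \emph{descending} if its degree is $\mathbf u-\mathbf v$, where $x^{\mathbf u}<x^{\mathbf v}$ are monomials of the same total degree.

\begin{headthm}[Theorem \ref{thm_groebner}]\label{thmB}
Suppose that $I_0=\ini_>(I)$ for a homogeneous ideal $I$. Let $\overline H{}^j$ be the quotient of $H^j$ by the submodule generated in multidegrees belonging to $-\NN^n$. If there is no nonzero descending $R$-linear map $\overline H{}^j\to H^{j+1}$ for $j=i-1,i$, then $\HL^i(R/I)$ and $H^i$ have the same Hilbert function.
\end{headthm}

Both theorems come from a statement about equations. Let $\HS_{R/\kk}$ be the Hilbert scheme of homogeneous ideals \cite{HS} and $\Fib_{R/\kk}$ the fiber-full scheme.

\begin{headthm}[Theorem \ref{thm_normal}, Corollary \ref{cor_equations}]\label{thmC}
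Locally at $[I_0]$, the scheme $\Fib_{R/\kk}$ is cut out of $\HS_{R/\kk}$ by at most $\sum_i\dim_\kk W^i$ equations. If $\kk$ is algebraically closed, then all one-parameter families with special fiber $I_0$ have constant cohomology if and only if these equations are nilpotent.
\end{headthm}

The hypothesis of Theorem \ref{thmA} is not necessary. One would like a complete answer to Question \ref{question} in similar linear terms, at least for monomial ideals. There is none: a single map between consecutive local cohomology modules already allows an arbitrary Diophantine problem.

\begin{headthm}[Theorem \ref{thm_monomial}]\label{thmD}
For every projective scheme $V$ over $\ZZ$ there is a monomial ideal $I_0$, generated in degrees at most four, with the following properties over every field $\kk$. The space $\bigoplus_i[\Hom_R(H^i,H^{i+1})]_0$ has dimension one, the tangent spaces of $\Fib_{R/\kk}$ and $\HS_{R/\kk}$ at $[I_0]$ are equal, and the following are equivalent:
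\begin{enumerate}
\item[(a)] Every one-parameter family with special fiber $I_0$ has constant cohomology.
\item[(b)] Every Gr\"obner degeneration to $I_0$ has constant cohomology.
\item[(c)] Every lexicographic Gr\"obner degeneration to $I_0$ has constant cohomology.
\item[(d)] $V(\kk)=\emptyset$.
\end{enumerate}
\end{headthm}

Thus no condition that is insensitive to field extension can be both necessary and sufficient. Over any fixed field, including $\mathbb C$, detecting a change of cohomology is NP-hard (Example \ref{ex_hard}). We also prove that, up to retraction, any list of functions defined over $\ZZ$ occurs as the equations in Theorem \ref{thmC} (Theorem \ref{thm_murphy}). Hence the bound in that theorem is sharp, and no infinitesimal test of a fixed order decides Question \ref{question} (Example \ref{ex_order}).

Finally, \cite[Theorems 4.9 and 4.16]{CR2} gives obstructions to lifting a fiber-full deformation, and \cite[Remarks 4.10 and 4.17]{CR2} records the expectation that they form an obstruction theory. In Example \ref{ex_obstruction} they all vanish and there is no lifting. The complete obstruction is given in Corollary \ref{cor_obstruction}.

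Strata of constant cohomology in codimension two were studied earlier by Martin-Deschamps and Perrin \cite{MP} and by Kleppe \cite{Kl}. Our universality results borrow three ideas: encoding equations by points and lines, as in Mn\"ev's theorem and Vakil's Murphy's law \cite{LV,Va}; Jelisiejew's retractions onto fixed loci of torus actions \cite{Je}; and Villarreal's whiskers \cite{Vi}.

Section \ref{sec_prelim} fixes notation. Theorem \ref{thmC} is proved in Section \ref{sec_equations}, and Theorems \ref{thmA} and \ref{thmB} in Section \ref{sec_constant}. Section \ref{sec_universal} contains the universality results, and Section \ref{sec_examples} the examples.

\section{Preliminaries}\label{sec_prelim}

Here we attach to a deformation the ideals that measure its failure to be fiber-full.

\begin{setup}\label{setup}
Keep $R$, $\mm$, $I_0$, $H^i$, $L^i$ and $W^i$ as in the introduction, and put $W=\bigoplus_iW^i$. All Hom modules are graded ones. Since the $H^i$ are Artinian, $W$ has finite dimension.

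A \emph{base ring} is a Noetherian local $\kk$-algebra $(B,\bb)$ with residue field $\kk$. A \emph{deformation} of $I_0$ over $B$ is a homogeneous ideal $I\subset R_B=R\otimes_\kk B$ such that $A=R_B/I$ is $B$-flat and $A/\bb A=R/I_0$. It is \emph{fiber-full} if all $\HL^i(A)$ are $B$-flat. We write $\psi_*I$ for the base change along a local homomorphism $\psi$ of base rings.

Let $(\OO,\oo)$ be the completed local ring of $\HS_{R/\kk}$ at $[I_0]$, and $\II$ the universal deformation over $\OO$. Every deformation over a complete base ring $B$ is $\psi_*\II$ for a unique \emph{classifying map} $\psi:\OO\to B$. The tangent space is $T=(\oo/\oo^2)^*=[\Hom_R(I_0,R/I_0)]_0$.
\end{setup}

Let $I$ be a deformation over $B$. The degree $\nu$ part of the \v Cech complex of $A$ is a bounded complex of flat $B$-modules with finitely generated cohomology. By \cite[\S5]{Mu}, there is a bounded complex $(F_\nu^\bullet,\partial_\nu^\bullet)$ of finite free $B$-modules with isomorphisms
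$$
[\HL^i(A\otimes_BM)]_\nu\cong \mathrm H^i(F_\nu^\bullet\otimes_BM)
$$
that are natural in the $B$-module $M$ and compatible with connecting maps. After splitting off trivial summands, the matrices $\partial^i_\nu$ have entries in $\bb$, so that $F^i_\nu\otimes_B\kk=[H^i]_\nu$. Let $\ff_i(I)\subset\bb$ be the ideal generated by the entries of $\partial_\nu^i$ for all $\nu$, and let $\ff(I)=\sum_i\ff_i(I)$.

\begin{lemma}\label{lem_f}
The following statements hold.
\begin{enumerate}
\item[(i)] For an ideal $\cc\subset\bb$, the map $\HL^i(A/\cc A)\to H^i$ is surjective if and only if $\ff_i(I)\subset\cc$. In particular, $\ff_i(I)$ is independent of choices and of linear changes of coordinates.
\item[(ii)] For $\psi:B\to B'$ we have $\ff_i(\psi_*I)=\psi(\ff_i(I))B'$.
\item[(iii)] $I$ is fiber-full if and only if $\ff(I)=0$.
\item[(iv)] In a one-parameter family, the Hilbert function of the $i$-th local cohomology module is constant if and only if $\ff_{i-1}(I)=\ff_i(I)=0$.
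\end{enumerate}
\end{lemma}

\begin{proof}
By Nakayama's lemma, the cycles of $F^i_\nu/\cc F^i_\nu$ surject onto $F^i_\nu\otimes_B\kk$ exactly when every element is a cycle. This gives (i). For (ii), use the complexes $F_\nu^\bullet\otimes_BB'$. A bounded complex of finite free modules with flat cohomology splits, and a split complex with entries in $\bb$ has zero differentials. This gives the nontrivial half of (iii). In (iv), the dimension in degree $\nu$ drops by $\operatorname{rank}\partial^{i-1}_\nu+\operatorname{rank}\partial^i_\nu$ at the generic point.
\end{proof}

By (ii) and (iii), the completed local ring of $\Fib_{R/\kk}$ at $[I_0]$ is $\OO/\ff(\II)$.

\begin{remark}\label{rem_graded}
Suppose that $R$ has a further grading by a lattice $\Gamma$ in which the variables and $I_0$ are homogeneous. We call a deformation \emph{$\Gamma$-graded} if the $\kk$-algebras $B/\bb^q$ carry compatible $\Gamma$-gradings for which the reductions of $I$ are homogeneous. Over $B/\bb^q$ the complexes $F_\nu^\bullet$ can then be chosen graded, so the image of $\ff_i(I)$ in $B/\bb^q$ is homogeneous. The torus with character group $\Gamma$ acts on $\HS_{R/\kk}$ and fixes $[I_0]$, so $\II$ is $\Gamma$-graded.
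\end{remark}

\section{Equations for the fiber-full scheme}\label{sec_equations}

The infinitely many matrices $\partial^i_\nu$ are tied together by the action of $R$. We use this to bound the number of generators of $\ff_i(I)$.

\begin{theorem}\label{thm_normal}
Assume Setup \ref{setup}. Let $I$ be a deformation over $B$, and write $\ff_i=\ff_i(I)$. There is a natural injective linear map
$$
(\ff_i/\bb\ff_i)^*\hookrightarrow W^i .
$$
If the deformation is $\Gamma$-graded, then this map preserves $\Gamma$-degrees.
\end{theorem}

\begin{proof}
By the Artin--Rees lemma, $\ff_i\cap\bb^q\subset\bb\ff_i$ for some $q$. Replacing $B$ by $B/(\bb\ff_i+\bb^q)$ therefore leaves $\ff_i/\bb\ff_i$ unchanged. So we may assume that $\bb^q=0$ and $\bb\ff_i=0$.

Put $\overline A=A/\ff_iA$. Flatness gives an exact sequence $0\to R/I_0\otimes_\kk\ff_i\to A\to\overline A\to0$, and hence an exact sequence of graded $R_B$-modules
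$$
\HL^i(A)\longrightarrow\HL^i(\overline A)\longrightarrow H^{i+1}\otimes_\kk\ff_i .
$$
Since $\partial^i_\nu$ vanishes modulo $\ff_i$, we have $[\HL^i(\overline A)]_\nu=\Coker(\partial_\nu^{i-1}\otimes_BB/\ff_i)$. Thus $\HL^i(\overline A)\otimes_B\kk=H^i$. The target of the connecting map is killed by $\bb$, so that map factors through an $R$-linear map of degree zero
$$
\delta:H^i\longrightarrow H^{i+1}\otimes_\kk\ff_i .
$$
The matrix of $\delta$ in degree $\nu$ is $\partial_\nu^i$, and the entries of these matrices span $\ff_i$. Consequently $\lambda\mapsto(1\otimes\lambda)\circ\delta$ is an injection $\ff_i^*\to[\Hom_R(H^i,H^{i+1})]_0$. In the graded case it preserves $\Gamma$-degrees because $\delta$ does.

It remains to prove that $\delta(L^i)=0$. Let $N\subset H^i$ be the image of $\HL^i(A)$. This is an $R$-submodule killed by $\delta$, so it suffices to show that $L^i\subset N$.

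The map $R\to A$ sends $I_0$ into $\bb A$, and hence $I_0^q$ to zero. The resulting factorization $R/I_0^q\to A\to R/I_0$ proves $L^i\subset N$ in characteristic zero.

In characteristic $p$, the Frobenius map of $A$ kills $\ff_iA$, because $\ff_i^2=0$. It therefore induces a ring homomorphism $\overline A\to A$. On \v Cech cohomology we get a map $\HL^i(\overline A)\to\HL^i(A)$ lying over the Frobenius action $\mathrm{Fr}$ on $H^i$. As $\HL^i(\overline A)\to H^i$ is surjective, $N$ contains $\mathrm{Fr}(H^i)$. By flatness of the Frobenius of $R$, the module $\HL^i(R/I_0^{[p]})$ is the Frobenius pullback of $H^i$, and its generators $1\otimes\zeta$ map to $\mathrm{Fr}(\zeta)$ (see \cite[Lemma 2.2]{Ly}). Hence $L^i=R\cdot\mathrm{Fr}(H^i)\subset N$.
\end{proof}

\begin{corollary}\label{cor_equations}
The ideal $\ff(\II)\subset\OO$ is generated by at most $\dim_\kk W$ elements. If $\kk$ is algebraically closed, then it is nilpotent if and only if every one-parameter family with special fiber $I_0$ has constant cohomology.
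\end{corollary}

\begin{proof}
The first claim follows from Theorem \ref{thm_normal} and Nakayama's lemma. By Lemma \ref{lem_f}, a one-parameter family over $B$ has constant cohomology exactly when the classifying map $\OO\to\widehat B$ kills $\ff(\II)$. This holds if $\ff(\II)$ is nilpotent. Otherwise there is a prime $\pp\not\supset\ff(\II)$ with $\dim\OO/\pp=1$, and the normalization of $\OO/\pp$ carries a one-parameter family with nonconstant cohomology.
\end{proof}

Let $\tau:T\to W$ be the composite $(\oo/\oo^2)^*\to\bigoplus_i\big(\ff_i(\II)/\oo\ff_i(\II)\big)^*\hookrightarrow W$. Its kernel is the tangent space of $\Fib_{R/\kk}$. Its cokernel measures the difference between flat and fiber-full liftability.

\begin{corollary}\label{cor_obstruction}
Let $0\to\aaa\to C'\to C\to0$ be a small extension of Artinian base rings. Let $I$ be a fiber-full deformation over $C$ that has a flat lifting to $C'$. There is a natural class in $\Coker(\tau)\otimes_\kk\aaa$ that vanishes if and only if $I$ has a fiber-full lifting to $C'$.
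\end{corollary}

\begin{proof}
Flat liftings correspond to liftings $\psi':\OO\to C'$ of the classifying map, and these form a torsor under $T\otimes_\kk\aaa$. Each $\psi'$ induces linear maps $\ff_i(\II)/\oo\ff_i(\II)\to\aaa$, and hence an element of $W\otimes_\kk\aaa$. This element is zero exactly when the lifting is fiber-full. Acting by $v\in T\otimes_\kk\aaa$ changes it by $(\tau\otimes1)(v)$.
\end{proof}

\section{Flat families with constant cohomology}\label{sec_constant}

We now deduce the criteria for constancy, starting with a form of Theorem \ref{thmA} over any base ring.

\begin{theorem}\label{thm_constant}
Assume Setup \ref{setup}, and suppose that $W^{i-1}=W^i=0$. For every deformation $I$ over a base ring $B$ and every $\nu$, the $B$-module $[\HL^i(R_B/I)]_\nu$ is free of rank $\dim_\kk[H^i]_\nu$, and its formation commutes with arbitrary base change. If $W=0$, then $\Fib_{R/\kk}$ and $\HS_{R/\kk}$ agree near $[I_0]$.
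\end{theorem}

\begin{proof}
Theorem \ref{thm_normal} and Nakayama's lemma give $\ff_{i-1}(I)=\ff_i(I)=0$. Hence $[\HL^i(R_B/I\otimes_BM)]_\nu=F_\nu^i\otimes_BM$ for every $B$-module $M$. If $W=0$, then $\ff(\II)=0$.
\end{proof}

The next consequence can be applied without computing $L^i$. Its first hypothesis holds for every monomial ideal \cite{DDM}.

\begin{corollary}\label{cor_nilradical}
Suppose that $R/\sqrt{I_0}$ is cohomologically full and that
$$
\big[\Hom_R\big(\HL^i(\sqrt{I_0}/I_0),\,H^{i+1}\big)\big]_0=0\quad\text{for all $i$.}
$$
Then $W=0$, so every one-parameter family with special fiber $I_0$ has constant cohomology.
\end{corollary}

\begin{proof}
Since $H^i$ is Artinian, the image of $\HL^i(R/I_0^q)$ in $H^i$ lies in $L^i$ for $q\gg0$. By fullness, this image surjects onto $\HL^i(R/\sqrt{I_0})$. Therefore $\HL^i(\sqrt{I_0}/I_0)\to H^i/L^i$ is surjective.
\end{proof}

\begin{theorem}\label{thm_groebner}
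Let $I_0=\ini_>(I)$. If $W^{i-1}$ and $W^i$ contain no nonzero descending map, then $\HL^i(R/I)$ and $H^i$ have the same Hilbert function. Moreover, $H^j/L^j$ is a quotient of $\overline H{}^j$ for all $j$, so Theorem \ref{thmB} holds.
\end{theorem}

\begin{proof}
Only finitely many multidegrees occur in $W$. So we can choose an integral weight $\omega$ that selects the leading terms of a Gr\"obner basis of $I$, and that is positive on all nonzero multidegrees of $W$ that are not descending. The associated flat family over $\kk[t]$ \cite[Theorem 15.17]{Ei} is homogeneous for $\deg x_l=\omega_l$ and $\deg t=1$. Localize it at $t=0$.

If the Hilbert functions differ, then Lemma \ref{lem_f}(iv) gives $\ff_j=(t^q)$ for some $j\in\{i-1,i\}$ and $q\ge1$. By Theorem \ref{thm_normal}, $W^j$ has a nonzero element of weight $-q$. Its nonzero multihomogeneous components are descending, a contradiction.

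For the last claim, let $\mathbf a\in-\NN^n$. In any term of the \v Cech complex of $R$ that contains the Laurent monomial $x^{\mathbf a}$, this monomial is a unit. So for a monomial ideal $J$, the degree $\mathbf a$ part of the \v Cech complex of $R/J$ depends only on $\sqrt J$ (compare \cite{HTT}). Hence $[\HL^j(R/I_0^q)]_{\mathbf a}\to[H^j]_{\mathbf a}$ is bijective for all $q$, and $[H^j]_{\mathbf a}\subset L^j$.
\end{proof}

\section{Universality of the equations}\label{sec_universal}

We first encode a diagram of inclusions of ideals by a single ideal, keeping control of \emph{all} deformations of that ideal. We then encode polynomial equations by diagrams.

\subsection{The ideal of a diagram}

\begin{setup}\label{setup_diagram}
Let $S$ be a standard graded polynomial ring over $\kk$ with irrelevant ideal $\nn$. Let $\Lambda=\Lambda'\sqcup\Lambda''$ be a finite set of nodes, with some arrows from $\Lambda'$ to $\Lambda''$. A \emph{diagram} $Q$ consists of proper homogeneous ideals $Q_\lambda\subset S$, for $\lambda\in\Lambda$, with $Q_\lambda\subset Q_\mu$ for each arrow $\lambda\to\mu$. A \emph{deformation} $\tQ$ of $Q$ consists of deformations $\tQ_\lambda\subset S_B$ satisfying the same inclusions.

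Let $R=S[z_\lambda,y_\lambda,y'_\lambda:\lambda\in\Lambda]$, with the standard grading, and define
$$
\langle Q\rangle=\sum_{\lambda\in\Lambda}z_\lambda\cdot(Q_\lambda,y_\lambda,y_\lambda')+\big(z_\lambda z_\mu:\ \lambda\ne\mu\text{ are not joined by an arrow}\big)\subset R .
$$
Define $\langle\tQ\rangle\subset R_B$ in the same way, and take $I_0=\langle Q\rangle$ in Setup \ref{setup}. We call the new variables \emph{auxiliary}, and grade $R$ by their exponents, so that $\Gamma=\ZZ^{3|\Lambda|}$.
\end{setup}

For $\sigma\subset\Lambda$, set $\tQ_\sigma=0$ if $\sigma=\emptyset$; set $\tQ_\sigma=\tQ_\mu$ if $\sigma=\{\mu\}$, or if $\sigma=\{\lambda,\mu\}$ for an arrow $\lambda\to\mu$; and set $\tQ_\sigma=S_B$ otherwise. Let $z^\sigma=\prod_{\lambda\in\sigma}z_\lambda$, and let $D_\sigma$ be the polynomial ring over $\kk$ in the $n_\sigma=2|\Lambda|-|\sigma|$ variables $z_\lambda$ ($\lambda\in\sigma$) and $y_\lambda,y_\lambda'$ ($\lambda\notin\sigma$). Among any three nodes two are not joined, so as $S_B$-modules
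\begin{equation}\label{eq_decomposition}
R_B/\langle\tQ\rangle=\bigoplus_{\sigma\subset\Lambda}S_B/\tQ_\sigma\otimes_\kk z^\sigma D_\sigma .
\end{equation}
In particular, $\langle\tQ\rangle$ is a deformation of $I_0$. Let $E_\sigma$ be the top local cohomology module of $z^\sigma D_\sigma$ over $D_\sigma$, with the other auxiliary variables acting by zero.

\begin{lemma}\label{lem_cohomology}
There are isomorphisms of graded $R_B$-modules, natural in $B$,
$$
\HL^i\big(R_B/\langle\tQ\rangle\big)\cong\bigoplus_\sigma\HN^{i-n_\sigma}\big(S_B/\tQ_\sigma\big)\otimes_\kk E_\sigma .
$$
Consequently $\ff(\langle\tQ\rangle)=\sum_\lambda\ff(\tQ_\lambda)$, and
$$
\bigoplus_i\Hom_R(H^i,H^{i+1})\cong\bigoplus_{\sigma,\,j}\Hom_S\big(\HN^j(S/Q_\sigma),\HN^{j+1}(S/Q_\sigma)\big)\otimes_\kk D_\sigma .
$$
\end{lemma}

\begin{proof}
The sums over $|\sigma|\ge r$ in \eqref{eq_decomposition} form a filtration by ideals. The K\"unneth formula identifies the local cohomology of its quotients with the displayed summands. In a $\Gamma$-degree of $E_\sigma$, the exponents of $y_\lambda$ and $y'_\lambda$ are both zero if $\lambda\in\sigma$, and both negative otherwise. So for $\sigma\ne\sigma'$, a degree of $E_\sigma$ and a degree of $E_{\sigma'}$ differ in at least two coordinates. It follows that the connecting maps vanish, and that no variable maps one summand to another. This proves the first formula. The formula for $\ff$ follows by Lemma \ref{lem_f}(i).

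If $\sigma\ne\sigma'$, some variable acts surjectively on $E_\sigma$ and by zero on $E_{\sigma'}$: take $z_\lambda$ with $\lambda\in\sigma\setminus\sigma'$, or $y_\lambda$ with $\lambda\in\sigma'\setminus\sigma$. So there are no nonzero maps between summands with different $\sigma$. For Artinian graded $S$-modules $M$ and $N$, graded Matlis duality gives $\Hom_R(M\otimes E_\sigma,N\otimes E_\sigma)=\Hom_S(M,N)\otimes D_\sigma$.
\end{proof}

\begin{lemma}\label{lem_homogeneous}
Every deformation $I$ of $I_0$ that is homogeneous in each auxiliary variable equals $\langle\tQ\rangle$ for a unique deformation $\tQ$ of $Q$.
\end{lemma}

\begin{proof}
Write $I=\bigoplus_mI_m\,m$, where $m$ runs over the monomials in the auxiliary variables and $I_m\subset S_B$. Each $S_B/I_m$ is flat. Hence $I_m$ is $0$ or $S_B$ whenever its special fiber is $0$ or $S$. If $m$ divides $m'$, then $I_m\subset I_{m'}$, and flatness forces equality when the special fibers agree. Put $\tQ_\lambda=I_{z_\lambda}$. For an arrow $\lambda\to\mu$ we get $\tQ_\lambda\subset I_{z_\lambda z_\mu}=\tQ_\mu$. The same two rules show that every $I_m$ is the ideal prescribed by \eqref{eq_decomposition}.
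\end{proof}

The next lemma explains why each $z_\lambda$ is given two whiskers $y_\lambda,y'_\lambda$.

\begin{lemma}\label{lem_tangent}
Let $\varphi\in T$ be homogeneous of $\Gamma$-degree $\gamma\notin\NN^{3|\Lambda|}$. Then $\varphi$ is induced by a derivation of $R$ of degree zero.
\end{lemma}

\begin{proof}
We may assume that $\varphi\ne0$. Choose $\lambda$ such that $\gamma$ is negative at one of $z=z_\lambda$, $y=y_\lambda$, $y'=y'_\lambda$.

Suppose that $\gamma$ is negative at $z$. Write $R=R'[z]$ and $I_0=PR+zP'R$ with ideals $P\subset P'\subset R'$, where $P$ is generated by the listed generators of $I_0$ that do not involve $z$. For degree reasons $\varphi(P)=0$, the $z$-coordinate of $\gamma$ is $-1$, and $g\mapsto\varphi(zg)$ is an $R'$-linear map $P'\to R'/P$. The elements $y,y'\in P'$ do not occur in the generators of $P$, so they form a regular sequence on $R'/P$. Thus $\Ext^1_{R'}(R'/P',R'/P)=0$, and our map is multiplication by a linear form $u$. So $\varphi$ is induced by $u\,\partial/\partial z$.

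Otherwise, by symmetry, $\gamma$ is negative at $y$. Then $\varphi$ kills every listed generator except $zy$. In particular $y'\varphi(zy)=y\varphi(zy')=0$. By \eqref{eq_decomposition}, the annihilator of $y'$ in $R/I_0$ is generated by $z$. Hence $\varphi(zy)=zu$ for a linear form $u$, and $\varphi$ is induced by $u\,\partial/\partial y$.
\end{proof}

The ideal $I_0$ may have deformations that do not come from the diagram. We now show that they do not affect the equations of the fiber-full scheme.

\begin{proposition}\label{prop_retraction}
Assume Setup \ref{setup_diagram}, and suppose that $\Hom_S(\HN^j(S/Q_\lambda),\HN^{j+1}(S/Q_\lambda))$ vanishes in negative degrees for all $j$ and $\lambda$. Then there is a deformation $Q^\OO$ of $Q$ over $\OO$ such that:
\begin{enumerate}
\item[(i)] $\ff(\II)=\sum_\lambda\ff(Q^\OO_\lambda)$.
\item[(ii)] If $\tQ$ is a deformation of $Q$ over a complete base ring $B$, and $\pi:\OO\to B$ classifies $\langle\tQ\rangle$, then $\pi_*Q^\OO=\tQ$.
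\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: a change of coordinates.} Choose a $\Gamma$-homogeneous basis of $T$, and let $\varphi_1,\ldots,\varphi_m$ be its members with degree outside $\NN^{3|\Lambda|}$. Lift the corresponding members of the dual basis to homogeneous elements $e_1,\ldots,e_m\in\oo$. Put $\OO'=\OO/(e_1,\ldots,e_m)$, and let $\II'$ be the image of $\II$ over $\OO'$. This deformation is $\Gamma$-graded.

By Lemma \ref{lem_tangent}, $\varphi_j$ is induced by a derivation $\eta_j$ of degree zero, which we regard as an endomorphism of $[R]_1$. Over $\OO[[s_1,\ldots,s_m]]$, consider the linear change of coordinates $g(s)=1+\sum_js_j\eta_j$. The classifying map of $g(s)\II$ sends $e_j$ to a power series $G_j(s)$. We have $G_j(0)=e_j$, and the Jacobian matrix of $G$ at $s=0$ is invertible modulo $\oo$ by the choice of the $\eta_j$. By Hensel's lemma, $G=0$ has a unique solution $s^0$ with entries in $\oo$. So there is a map $\psi:\OO'\to\OO$ with
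$$
\psi_*\II'=g(s^0)\II .
$$

\emph{Step 2: a retraction.} The cotangent space of $\OO'$ has degrees in $-\NN^{3|\Lambda|}$, and hence so does each $\OO'/\oo^q\OO'$. Projection onto $\Gamma$-degree zero therefore defines a ring endomorphism $\rho$ of $\OO'$. Applied to the coefficients of a $\Gamma$-homogeneous polynomial, $\rho$ leaves only terms with one and the same auxiliary monomial. Thus $\rho_*\II'$ is homogeneous in each auxiliary variable.

By the hypothesis and Lemma \ref{lem_cohomology}, $W$ is concentrated in $\Gamma$-degree zero. Theorem \ref{thm_normal} then shows that, modulo any power of $\oo$, the ideal $\ff(\II')$ is generated by elements of $\Gamma$-degree zero. These are fixed by $\rho$. By Krull's intersection theorem,
$$
\ff(\rho_*\II')=\ff(\II').
$$

\emph{Step 3: conclusion.} By Lemma \ref{lem_homogeneous}, $\psi_*\rho_*\II'=\langle Q^\OO\rangle$ for a deformation $Q^\OO$ of $Q$. Lemma \ref{lem_f} gives
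$$
\ff(\langle Q^\OO\rangle)=\ff(\psi_*\II')=\ff(g(s^0)\II)=\ff(\II),
$$
and (i) follows from Lemma \ref{lem_cohomology}.

In (ii), the ideal $\langle\tQ\rangle$ is fixed by the torus, so $\pi$ kills all homogeneous elements of nonzero $\Gamma$-degree. Thus $\pi$ factors through a map $\pi':\OO'\to B$, and $\pi'\rho=\pi'$. Both $0$ and $\pi(s^0)$ solve the system $\pi(G)=0$, so $\pi(s^0)=0$ by uniqueness in Hensel's lemma. Hence $\pi_*\psi_*\II'=\pi_*\II$, that is, $\pi\psi=\pi'$. Therefore $\pi_*\langle Q^\OO\rangle=\pi'_*\II'=\langle\tQ\rangle$.
\end{proof}

\subsection{Diagrams of points and lines}

From now on $S=\kk[x_1,x_2,x_3]$. A \emph{planar system} has three disjoint finite sets of unknowns, called slopes, abscissas and heights, and finitely many equations
$$
d=ab+c,
$$
where $a$ is a slope, $b$ is an abscissa, and each of $c,d$ is a height or the constant $0$. Some heights $h_1,\ldots,h_w$ are \emph{marked}.

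A solution $\theta$ with values in a $\kk$-algebra determines the following diagram $Q(\theta)$. We call the ideals $\li$ lines and the ideals $\pp$ points. Distinct nodes may carry equal ideals.
\begin{itemize}
\item There are lines $\li_i=(x_i)$ and points $\pp_{ij}=(x_i,x_j)$ for $i<j$, with arrows $\li_i,\li_j\to\pp_{ij}$. There is also a node $Z=(x_1,x_3^2)$, with $\li_1\to Z$.
\item A slope $a$ gives $\pp_a=(x_3,x_1-ax_2)$, with $\li_3\to\pp_a$.
\item An abscissa $b$ gives $\li_b=(x_2-bx_3)$, with $\li_b\to\pp_{23}$.
\item A height $c$ gives $\pp_c=(x_2,x_1-cx_3)$, with $\li_2\to\pp_c$. For the constant $0$ we use the node $\pp_{12}$.
\item An equation $e$ of the form $d=ab+c$ gives
$$
\li_e=(x_1-ax_2-cx_3),\qquad\li'_e=(x_1-dx_3),\qquad\pp_e=(x_2-bx_3,\ x_1-dx_3),
$$
with arrows $\li_e\to\pp_a,\pp_c,\pp_e$, and $\li_e'\to\pp_{13},\pp_d,\pp_e$, and $\li_b\to\pp_e$.
\item A marked height $h$ gives
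$$
Y_h=\big(x_1x_2,\ x_1(x_1-hx_3),\ x_3(x_1-hx_3),\ x_2x_3^2\big),
$$
with arrows $Y_h\to Z,\pp_h$.
\end{itemize}
The lines and the $Y_h$ form $\Lambda'$, while the points and $Z$ form $\Lambda''$. The ideal $Y_h$ defines a scheme of length three, which lies on a line exactly when $h=0$.

By Buchberger's criterion, the listed generators are monic Gr\"obner bases for any order with $x_1>x_2>x_3$. Their leading terms generate the ideals of $Q(0)$. In particular, all the quotients are flat.

Fix a solution $\theta$ over $\kk$ at which the marked heights vanish. The ideals of $Q(\theta)$ are then complete intersections, except for $w$ copies of $Y=x_1\nn+(x_2x_3^2)$. We have $\HN^0(S/Y)=\kk x_1$ and $\HN^1(S/Y)=\HN^1(S/(x_1,x_2x_3^2))$. The socle of the latter is one-dimensional and lies in degree one. Hence
\begin{equation}\label{eq_hom}
\Hom_S\big(\HN^0(S/Y),\HN^1(S/Y)\big)=\kk,\quad\text{in degree zero.}
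\end{equation}

\begin{lemma}\label{lem_planar}
Let $\tQ$ be a deformation of $Q(\theta)$ over $B$ with $\widetilde\li_i=(x_i)$ for $i=1,2,3$. There is a unique solution $\widetilde\theta$ over $B$ lifting $\theta$ such that $\tQ$ and $Q(\widetilde\theta)$ have the same points and lines. If $\widetilde h_1,\ldots,\widetilde h_w$ are its marked heights, then
$$
\sum_\lambda\ff(\tQ_\lambda)=(\widetilde h_1,\ldots,\widetilde h_w).
$$
\end{lemma}

\begin{proof}
A deformation of a line or a point is generated by a direct summand of $[S_B]_1$ of rank one or two. So $\widetilde\pp_{ij}=(x_i,x_j)$, and the arrows force $\widetilde\pp_a$, $\widetilde\li_b$ and $\widetilde\pp_c$ to have the listed shapes for unique elements $\widetilde a,\widetilde b,\widetilde c\in B$. For an equation $e$, the arrows $\li_e\to\pp_a,\pp_c$ and $\li'_e\to\pp_{13},\pp_d$ determine $\widetilde\li_e$ and $\widetilde\li'_e$. The arrows $\li_b,\li_e'\to\pp_e$ then determine $\widetilde\pp_e$. The remaining inclusion $\widetilde\li_e\subset\widetilde\pp_e$ says that $\widetilde d=\widetilde a\widetilde b+\widetilde c$.

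At a Cohen--Macaulay node the complexes $F_\nu^\bullet$ have a single term, so $\ff=0$. It remains to prove $\ff_0(\widetilde Y_h)=(\widetilde h)$ for a marked height $h$. Consider the natural map
$$
\alpha:S_B/\widetilde Y_h\longrightarrow S_B/\widetilde Z\oplus S_B/\widetilde\pp_h .
$$
For $\nu\ge2$, the basis $x_2^\nu,\ x_2^{\nu-1}x_3,\ x_3^\nu$ of $[S/Y]_\nu$ shows that $\alpha$ is bijective in degree $\nu$ modulo $\bb$, and hence bijective in degree $\nu$. The target has no $\nn$-torsion, since its special fiber has none. So $\HN^0(S_B/\widetilde Y_h)=\Ker(\alpha)$. The arrow $\li_1\to Z$ gives $[\widetilde Z]_1=Bx_1$, and therefore
$$
[\Ker(\alpha)]_1=Bx_1\cap\big(Bx_2+B(x_1-\widetilde hx_3)\big)=(0:_B\widetilde h)\,x_1 .
$$
This surjects onto $\HN^0(S/Y)=\kk x_1$ if and only if $\widetilde h=0$. The same argument applies over every quotient $B/\cc$, so Lemma \ref{lem_f}(i) finishes the proof.
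\end{proof}

\begin{proposition}\label{prop_planar}
Let $I_0=\langle Q(\theta)\rangle$, and let $\mathcal C$ be the completed local ring at $\theta$ of the scheme of solutions. Let $\theta^{\mathcal C}$ be the tautological solution, and let $\pi:\OO\to\mathcal C$ classify $\langle Q(\theta^{\mathcal C})\rangle$. Then $\bigoplus_i[\Hom_R(H^i,H^{i+1})]_0$ has dimension $w$, and there is a local homomorphism $\iota:\mathcal C\to\OO$ with
$$
\pi\iota=\mathrm{id}\qquad\text{and}\qquad\ff(\II)=\big(\iota(h_1),\ldots,\iota(h_w)\big).
$$
\end{proposition}

\begin{proof}
No arrow ends at a node $Y_h$, so $Q_\sigma=Y$ for exactly $w$ sets $\sigma$. The dimension count follows from Lemma \ref{lem_cohomology} and \eqref{eq_hom}. By \eqref{eq_hom}, Proposition \ref{prop_retraction} applies and gives a diagram $Q^\OO$. Its line at the node $\li_i$ has a unique generator $u_i$ in which $x_i$ has coefficient one. Change coordinates by $u_i\mapsto x_i$. Lemma \ref{lem_planar} then gives a solution over $\OO$, that is, a map $\iota$. It also gives the formula for $\ff(\II)$, by Proposition \ref{prop_retraction}(i). By Proposition \ref{prop_retraction}(ii), $\pi_*Q^\OO=Q(\theta^{\mathcal C})$. So $\pi(u_i)=x_i$, and uniqueness in Lemma \ref{lem_planar} yields $\pi\iota=\mathrm{id}$.
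\end{proof}

\subsection{The universality theorems}

Let $U$ be an affine scheme of finite type over $\ZZ$. Introduce a new unknown for each intermediate result in the evaluation of its equations. This presents $U$ by unknowns $\xi_0,\ldots,\xi_N$ and equations of the forms
$$
\xi_0=0,\qquad\xi_1=1,\qquad\xi_l=\xi_i\xi_j+\xi_k .
$$
We may arrange that any finite list of functions on $U$ occurs among the $\xi_i$. Attach to this presentation the planar system with slopes $a_i$, abscissas $b_i$, heights $c_i$, and equations
$$
c_i=a_ib_1,\quad c_i=a_1b_i\quad(0\le i\le N),\qquad0=a_0b_1,\qquad c_l=a_ib_j+c_k,
$$
with one equation of the last kind for each equation $\xi_l=\xi_i\xi_j+\xi_k$. In its scheme of solutions we have
\begin{equation}\label{eq_open}
\{c_1\text{ invertible}\}\cong U\times\mathbb G_m^2,\qquad\text{via }\ a_i=\xi_ia_1,\quad b_i=\xi_ib_1,\quad c_i=\xi_ia_1b_1 .
\end{equation}

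\begin{theorem}\label{thm_murphy}
Let $f_1,\ldots,f_w$ be regular functions on $U$ vanishing at a point $\xi\in U(\kk)$, and let $\mathcal U$ be the completed local ring of $U_\kk$ at $\xi$. There are a homogeneous ideal $I_0$ with $\sum_i\dim_\kk[\Hom_R(H^i,H^{i+1})]_0=w$, and local homomorphisms $\iota:\mathcal U\to\OO$ and $\pi:\OO\to\mathcal U$, such that
$$
\pi\iota=\mathrm{id}\qquad\text{and}\qquad\ff(\II)=\big(\iota(f_1),\ldots,\iota(f_w)\big).
$$
\end{theorem}

\begin{proof}
Arrange that $f_j=\xi_{i_j}$ for distinct indices $i_j$, and mark the heights $c_{i_j}$. Let $\theta$ correspond to $(\xi,1,1)$ under \eqref{eq_open}. Then $\mathcal C=\mathcal U[[a_1-1,b_1-1]]$ retracts onto $\mathcal U$, and $c_{i_j}$ is a unit multiple of $f_j$. Now apply Proposition \ref{prop_planar}.
\end{proof}

The zero solution of the same system gives a monomial ideal, and this one ideal sees all of $U$.

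\begin{theorem}\label{thm_monomial}
Let $V\subset\PP^m_\ZZ$ be defined by forms $g_1,\ldots,g_s$ in $u_0,\ldots,u_m$, and let $U$ be the affine scheme
$$
g_1(u)=\cdots=g_s(u)=0,\qquad u_0v_0+\cdots+u_mv_m=1 .
$$
In a planar system attached to $U$, mark only the height $c_1$. Then $I_0=\langle Q(0)\rangle$ has all the properties stated in Theorem \ref{thmD}, where the variables are ordered so that $x_1>x_2>x_3$.
\end{theorem}

\begin{proof}
The generators of $I_0$ are monomials of degree at most four and do not depend on $\kk$. By Proposition \ref{prop_planar}, the space of maps has dimension one, and $\ff(\II)$ is generated by
$$
\iota(c_1)=\iota(a_1)\iota(b_1)\in\oo^2 .
$$
So the two tangent spaces are equal. The implications (a)$\Rightarrow$(b)$\Rightarrow$(c) are clear. For the others, note that $U$ has a point in a given field if and only if $V$ does.

(c)$\Rightarrow$(d). Suppose that $\xi\in U(\kk)$. Let $\theta_t$ be the solution $a_i=b_i=t\xi_i$, $c_i=t^2\xi_i$ over $\kk[t]$, and put $I=\langle Q(\theta_1)\rangle$. This ideal is homogeneous in each auxiliary variable, so its initial ideal can be computed one summand of \eqref{eq_decomposition} at a time. Hence $\ini_>(I)=I_0$. The generic fiber of $\langle Q(\theta_t)\rangle$ is obtained from $I$ by rescaling $x_1$ and $x_2$. Over $\kk[t]_{(t)}$ this family has $\ff=(t^2)\ne0$, by Lemmas \ref{lem_cohomology} and \ref{lem_planar}. By Lemma \ref{lem_f}(iv), condition (c) fails.

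(d)$\Rightarrow$(a). Suppose that a one-parameter family over $B$ has nonconstant cohomology. Its classifying map $\OO\to\widehat B$ does not kill $\iota(c_1)$. Composing with $\iota$ gives a solution over $\widehat B$ with $c_1\ne0$. By \eqref{eq_open}, $U$, and hence $V$, has a point in the fraction field of $\widehat B$. Scale its homogeneous coordinates so that they lie in $\widehat B$ and one of them is a unit. Reducing modulo the maximal ideal gives a point of $V(\kk)$.
\end{proof}

\section{Examples}\label{sec_examples}

The first two examples lie outside the reach of the earlier criteria.

\begin{example}\label{ex_new}
Let $S=\kk[x_1,\ldots,x_6]$. Let $Q_1$ be the Stanley--Reisner ideal of the disjoint union of a hollow triangle and a solid triangle, and let $Q_2=x_1\cdot(x_1,\ldots,x_5)$. The diagram with these two nodes and no arrow gives
$$
I_0=z_1\cdot(Q_1,y_1,y_1')+z_2\cdot(Q_2,y_2,y_2')+(z_1z_2).
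$$
There is a nonzero map $\HN^1(S/Q_1)\to\HN^2(S/Q_1)$ of degree zero \cite[Example 7.7]{CR2}. So $[\Hom_R(H^4,H^5)]_0\ne0$ by Lemma \ref{lem_cohomology}, and the criterion of \cite{CR2} fails at $i=4$.

The module $\sqrt{I_0}/I_0$ is generated by $z_2x_1$, whose annihilator is $\pp=(x_1,\ldots,x_5,z_1,y_2,y_2')$. This is an embedded prime of height eight. Thus $\Ext^8_R(R/I_0,R)_\pp\ne0$, whereas $\mathrm H^8_{I_0}(R)_\pp=0$ by the Hartshorne--Lichtenbaum theorem. By local duality, $\HL^4(R/I_0^q)\to H^4$ is not surjective for $q\gg0$. So cohomological fullness also fails at $i=4$.

However, $\sqrt{I_0}/I_0$ has local cohomology only at the index four, and $z_2$ acts surjectively on it. Since $\HN^2(S/Q_2)=0$, the module $H^5=\HN^2(S/Q_1)\otimes E_{\{1\}}$ is killed by $z_2$. By Corollary \ref{cor_nilradical}, $W=0$ and every one-parameter family with special fiber $I_0$ has constant cohomology.
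\end{example}

\begin{example}
Let $I_0=(x^2,xy,xz,y^3)\subset\kk[x,y,z]$. Here $H^0=\kk x$, and the socle of $H^1$ is spanned by $y^2/z$. Up to a scalar the only map is $x\mapsto y^2/z$, which is descending exactly when $xz>y^2$. By Theorem \ref{thmB}, Gr\"obner degenerations to $I_0$ have constant cohomology for every order with $y^2>xz$. For every other order, $I_0$ is the initial ideal of the Cohen--Macaulay ideal $(x^2,xy,xz-y^2)$. So Theorem \ref{thmB} finds precisely the orders that preserve cohomology.
\end{example}

The next two examples show what an exact answer to Question \ref{question} would have to account for.

\begin{example}\label{ex_hard}
For $V=\{u_0^2+u_1^2=0\}\subset\PP^1$, Theorem \ref{thmD} gives a monomial ideal such that all Gr\"obner degenerations to it have constant cohomology over $\mathbb R$, but not over $\mathbb C$.

Given an instance of 3-SAT, define $V$ by the equations $u_j^2=u_ju_0$, together with the appropriate product of three factors $u_j$ or $u_0-u_j$ for each clause. Over any field, the points of $V$ are the satisfying assignments. The generators of $I_0$ can be listed in polynomial time. So it is NP-hard to decide whether a monomial ideal is the initial ideal of an ideal with different local cohomology. This holds although Lemma \ref{lem_cohomology} describes the modules $H^i$ explicitly.
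\end{example}

\begin{example}\label{ex_order}
We apply Theorem \ref{thm_murphy} three times.
\begin{enumerate}
\item[(1)] Take the coordinate functions at the origin of $\mathbb A^w$. Then $\dim_\kk W\le w$, and $\ff(\II)$ needs $w$ generators because its image under $\pi$ does. So the bound of Theorem \ref{thmC} is attained for every $w$.
\item[(2)] Take $f_1=u^q$ at the origin of $\mathbb A^1$. Every deformation over a base ring with $\bb^q=0$ is fiber-full, yet $\pi$ defines a one-parameter family with nonconstant cohomology.
\item[(3)] Take $f_1=u$ on $\Spec\ZZ[u]/(u^2)$. Every one-parameter family has constant cohomology, yet $\pi$ defines a first-order deformation that is not fiber-full. In particular $W\ne0$.
\end{enumerate}
\end{example}

We end with the obstruction classes of \cite[Theorem 4.9]{CR2}. For a fiber-full deformation $I$ over $C$ and a small extension $C'\to C$, the class $\ob(I,C')$ vanishes exactly when $I$ has a flat lifting. The class $\ob_i(I,C')$ vanishes exactly when the graded module $\HL^i(R_C/I)$ has a flat lifting.

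\begin{example}\label{ex_obstruction}
Take the planar system with the single equation $h=ab$, where $h$ is marked, and let $I_0=\langle Q(0)\rangle$. Let $\theta_t$ be the solution $(a,b,h)=(t,t,t^2)$. Put $C=\kk[t]/(t^2)$ and $C'=\kk[t]/(t^3)$, and let $I=\langle Q(\theta_t)\rangle\subset R_C$. This deformation is fiber-full, because $h=0$ in $C$.

The same formula over $C'$ gives a flat lifting, so $\ob(I,C')=0$. Every summand of $\HL^i(R_C/I)$ in Lemma \ref{lem_cohomology} also lifts. For the Cohen--Macaulay nodes, use $Q(\theta_t)$ over $C'$. At the node $Y_h$ the deformation over $C$ is trivial, so use the trivial deformation over $C'$. Hence $\ob_i(I,C')=0$ for all $i$.

On the other hand, Proposition \ref{prop_planar} shows that the classifying map of any flat lifting sends $\iota(a)$ and $\iota(b)$ to $t$ modulo $t^2$. It therefore sends $\iota(h)=\iota(a)\iota(b)$ to $t^2\ne0$. So $I$ has no fiber-full lifting to $C'$.

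The same example works for the version for subschemes, \cite[Theorem 4.16]{CR2}. By Lemma \ref{lem_cohomology}, $R/I_0$ has depth at least two. So $X=\Proj(R_C/I)$ has $\mathrm H^0_*(\OO_X)=R_C/I$ and $\mathrm H^i_*(\OO_X)=\HL^{i+1}(R_C/I)$ for $i\ge1$, and all the classes vanish again. If $X'$ were a fiber-full lifting of $X$, then $\mathrm H^0_*(\OO_{X'})$ would be flat and compatible with base change. By Nakayama's lemma it would be a quotient of $R_{C'}$, and this would give a fiber-full lifting of $I$.
\end{example}

\end{document}
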